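\documentclass{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\Ps}{{\mathbf{P}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cK}{{\mathcal{K}}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}

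\begin{document}
\title[Elliptic threefolds of degree at most 4]{Mordell-Weil groups of elliptic threefolds of degree at most 4 with constant $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\leq 4$ we determine all Mordell-Weil groups of elliptic threefolds with constant $j$-invariant that are given by a degree $6k$ hypersurface in $\Ps(2k,3k,1,1,1)$ other than a cone. The discriminant curve may have arbitrary singularities. The largest rank is $4k+2$. The case $k=1$ is a theorem of Kloosterman. The main step is a rank bound, valid for every $k$, for threefolds whose sections do not all come from an elliptic surface.
\end{abstract}
\maketitle

\section{Introduction}\label{secInt}
All varieties in this paper are complex. Let $\pi:X\to B$ be an elliptic threefold with a section, over a rational surface, and suppose that it is not birational over $B$ to a product. Identify $\C(B)$ with $K=\C(\Ps^2)$. The generic fiber $E/K$ then has an equation
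\[ y^2=x^3+Qx+R,\]
where $Q,R\in\C[z_0,z_1,z_2]$ are forms of degree $4k$ and $6k$, with $k\geq1$, and no non-constant form $g$ satisfies both $g^4\mid Q$ and $g^6\mid R$. We call the hypersurface $Y\subset\Ps(2k,3k,1,1,1)$ with this equation a \emph{model of degree $k$}. Its canonical class is negative for $k=1,2$ and trivial for $k=3$. We are interested in the Mordell-Weil group $\MW(\pi)=E(K)$ when the $j$-invariant $j(\pi)$ is constant.

If the discriminant curve consists of concurrent lines, then $Y$ is a cone over an elliptic surface, and the question is one about surfaces. Kloosterman \cite[Theorem 1.1]{Klo} found all possibilities for $\MW(\pi)$ when $k=1$ and $Y$ is not a cone. His proof goes through the list of singularities of plane quartics and sextics.

For larger $k$ there are bounds and examples. Restriction to a line gives $\rank\MW(\pi)\leq 10k-2$. Cogolludo-Agust\'in and Libgober \cite{CogLib} showed that for an irreducible curve $R=0$ with only nodes and cusps the rank of $y^2=x^3+R$ is the degree of the Alexander polynomial, and they gave an example of rank $8$ with $k=2$. For curves with only nodes and cusps Kloosterman \cite{KloSyz} obtained an upper bound that is asymptotically about $5.34k$. For Calabi-Yau threefolds with arbitrary $j$-invariant, see \cite{GMPSW} for bounds and \cite{Bur} for an example of rank $12$. To our knowledge, neither the list of groups nor the largest rank was known for any $k\geq2$. We determine both for $k\leq4$.

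Let $E_0/\C$ be the elliptic curve with $j$-invariant $j(\pi)$ and put $\eps=\rank\End(E_0)$. So $\eps\in\{1,2\}$, and $\eps=2$ if $j(\pi)\in\{0,1728\}$.

\begin{theorem}\label{thmMain}
Let $1\leq k\leq4$. Suppose $Y$ is a model of degree $k$ with constant $j$-invariant, and $Y$ is not a cone. Then $j(\pi)$ and $\MW(\pi)_{\tor}$ are as in one of the rows of the following table, and $\rank\MW(\pi)$ is a multiple of $\eps$ that does not exceed the entry in this row.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
j(\pi)&\MW(\pi)_{\tor}&k=1&k=2&k=3&k=4\\
\hline
0&0&6&10&14&18\\
0&\Z/3\Z&0&2&4&6\\
1728&\Z/2\Z&2&6&8&10\\
\mbox{arbitrary}&(\Z/2\Z)^2&0&0&\eps&\eps\\
\hline
\end{array}
\]
Conversely, for each $k\leq4$ and each value of $j$, every group that satisfies these conditions occurs.
\end{theorem}

The column $k=1$ is Kloosterman's theorem. The proof below covers it as well, and uses no classification of singularities.

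We distinguish two kinds of threefolds. We say that $Y$ is \emph{induced from a surface} if there are $t\in K\setminus\C$ and an elliptic curve $E_1/\C(t)$ such that $E\cong E_1\otimes K$ and $E_1(\C(t))=E_1(K)$. Cones are of this kind, but they are not the only examples. For the other kind we have the following bound, in every degree.

\begin{theorem}\label{thmBound}
Let $Y$ be a model of degree $k$ with constant $j$-invariant, and let $N$ be the degree of its reduced discriminant curve. Suppose that $\MW(\pi)$ is infinite and that $Y$ is not induced from a surface. Then $N\geq 2k+3$ and
\[
\rank\MW(\pi)\leq
\begin{cases}
N-2k+2&\mbox{if } N<4k+8,\\
N-2k+3&\mbox{if } N<4k+10,\\
N-2k+4&\mbox{in all cases.}
\end{cases}
\]
In particular, the rank is at most $4k+4$ if $j(\pi)=0$ and at most $2k+2$ if $j(\pi)=1728$.
\end{theorem}

As in \cite{CogLib}, sections of $\pi$ give holomorphic $1$-forms on a cyclic multiple plane. We show that if there are many such forms, then there are many relations
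\[ z_0\omega_0+z_1\omega_1+z_2\omega_2=0\]
between them. Since the $\omega_i$ are closed, each relation comes from a multivalued function on $\Ps^2$, its potential, which vanishes to order greater than $1$ along the discriminant. Suitable Wronskians of several potentials then vanish along the discriminant to a higher order than their degree allows. It follows that there are at most three independent relations.

Theorem~\ref{thmMain} stops at $k=4$ for the following reason. Up to this degree, the induced threefolds of positive rank that are not cones come from rational surfaces and $K3$ surfaces. From $k=5$ on, elliptic surfaces with $p_g\geq2$ enter, and we do not know their possible ranks. Note also that, as in \cite[Theorem 1.1]{Klo}, being a cone is a condition on the model $Y$. Our examples of maximal rank for $k=3,4$ are induced from $K3$ surfaces. Among threefolds that are not induced from a surface, the largest rank is $6$ for $k=1$ and $10$ for $k=2$. For $k=3$ we show that it is $12$ or $14$, but we do not decide which.

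In Section~\ref{secPrelim} we pass from sections to $1$-forms. In Section~\ref{secInd} we classify the groups of threefolds induced from a surface. In Section~\ref{secRel} we bound the number of linear relations, and in Section~\ref{secRank} we deduce Theorem~\ref{thmBound}. Section~\ref{secEx} contains examples that are not induced from a surface, among them one of degree $2$ and rank $10$. In Section~\ref{secPos} we finish the proof of Theorem~\ref{thmMain}.

\begin{notation}
Since $j(\pi)$ is constant, there is an equation $y^2=x^3+A_0x+B_0$ for $E_0$ such that $Y$ is given by
\[ y^2=x^3+A_0w^4x+B_0w^6,\qquad w^m=f.\]
Here $m\in\{2,3,4,6\}$, the form $f$ has degree $mk$, and $w^m-f$ is irreducible. Explicitly, if $j(\pi)\neq0,1728$ then $m=2$. If $j(\pi)=1728$ then $m=2$ when $Q$ is a square and $m=4$ otherwise. If $j(\pi)=0$ then $m=2$ when $R$ is a cube, $m=3$ when $R$ is a square, and $m=6$ otherwise.

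Let $C=\bigcup C_i$ be the reduced curve defined by $f$. Let $d_i$ be the degree of the component $C_i$, and let $ma_i$ be its multiplicity in $f$. Then
\[ 0<a_i<1,\qquad \sum a_id_i=k,\qquad N=\sum d_i\leq mk.\]
We write $\zeta=\exp(2\pi \sqrt{-1}/m)$, and $x_1=z_1/z_0$, $x_2=z_2/z_0$, $\partial_i=\partial/\partial x_i$. Linear changes of $z_0,z_1,z_2$ are made whenever convenient.
\end{notation}

\section{Preliminaries}\label{secPrelim}
The description of sections by equivariant maps given here is the one used in \cite{CogLib}. The distinction made in Lemma~\ref{lemInd} is that between Albanese dimension one and two, which is studied for cyclic multiple planes in \cite{ACL}.

Let $S$ be an equivariant resolution of the surface $w^m=f$ in $\Ps(k,1,1,1)$, which agrees with the normalization over $\Ps^2\setminus C_{\mathrm{sing}}$. Let $\gamma$ be the automorphism $w\mapsto\zeta w$ of $S$, and put
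\[ V=\{\omega\in H^0(S,\Omega^1_S)\mid \gamma^*\omega=\zeta\omega\}.\]
All elements of $V$ are closed. Let $[\zeta]$ be the automorphism $(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$ of $E_0$. It multiplies $dx/y$ by $\zeta$.

A section $\sigma=(x,y)$ defines a rational map $u_\sigma=(x/w^2,y/w^3)$ from $S$ to $E_0$, and such a map is a morphism. This identifies $\MW(\pi)$ with the group of morphisms $u:S\to E_0$ such that $u\circ\gamma=[\zeta]\circ u$. Put $\omega_\sigma=u_\sigma^*(dx/y)\in V$.

\begin{lemma}\label{lemTor}
For $m=2,3,4,6$ the group $\MW(\pi)_{\tor}$ is $(\Z/2\Z)^2$, $\Z/3\Z$, $\Z/2\Z$, $0$ respectively. The rank of $\MW(\pi)$ is a multiple of $\eps$ and is at most $\eps\dim V$.
\end{lemma}
\begin{proof}
The constant equivariant maps form the group $\ker(1-[\zeta])$, which is the group listed. The quotient of $\MW(\pi)$ by this group is an $\End(E_0)$-submodule of the lattice $\Hom(\Alb(S),E_0)$. If $\sigma_1,\dots,\sigma_r$ are independent over $\End(E_0)$, then the induced map $\Alb(S)\to E_0^r$ is surjective. Hence the $\omega_{\sigma_i}$ are independent over $\C$.
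\end{proof}

\begin{lemma}\label{lemInd}
Suppose $\MW(\pi)$ is infinite. The following are equivalent.
\begin{enumerate}
\item $Y$ is induced from a surface.
\item $\omega_\sigma\wedge\omega_\tau=0$ for all $\sigma,\tau\in\MW(\pi)$.
\item There are $t\in K\setminus\C$ and $v\in\C(S)$, with $\gamma^*v=\zeta v$ and
\begin{equation}\label{eqnD}
 v^m=\prod_{i=1}^n(t-t_i)^{mb_i},\qquad b_i\in\tfrac1m\Z,\quad 0<b_i<1,\quad k_0:=\sum b_i\in\Z,
\end{equation}
for distinct $t_i\in\C$, such that every $u_\sigma$ factors through the smooth projective curve $D$ with function field $\C(t,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). The curve $E_1$ becomes isomorphic to $E_0$ over a finite extension of $\C(t)$. Hence the coordinates of every $u_\sigma$ are algebraic over $\C(t)$, which gives (2).

Assume (2). Take $\sigma$ of infinite order, and let $K'$ be the algebraic closure of $u_\sigma^*\C(E_0)$ in $\C(S)$. By (2) it contains the coordinates of every $u_\tau$. It is stable under $\gamma$, and $\gamma$ acts on it with order $m$. The fixed field is a subfield of $K$ of transcendence degree $1$, so it has the form $\C(t)$ by L\"uroth's theorem. Choose $t$ such that $K'/\C(t)$ is unramified at $\infty$. Then Kummer theory gives (3).

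If (3) holds, then $w/(z_0^kv)\in K$. So we obtain (1) with $E_1$ the curve $y^2=x^3+A_0v^4x+B_0v^6$.
\end{proof}

Locally on $\Ps^2\setminus C$, a branch of $w$ is a nowhere vanishing section of $\cO(k)$.

\begin{definition}
A \emph{twisted section} of a vector bundle $\cE$ on $\Ps^2$ is a product of $w^e$, for some $e\in\Z$, and a rational section of $\cE(-ek)$ that is regular outside $C$.
\end{definition}

The elements of $V$ are twisted sections of $\Omega^1_{\Ps^2}$, with $e=1$. A nonzero twisted section of $\cO(n)$ has an order $\beta_i\in\Q$ along $C_i$. Its $m$-th power is a rational section of $\cO(mn)$ without poles outside $C$, so
\begin{equation}\label{eqnDeg}
\sum\beta_id_i\leq n.
\end{equation}

The next lemma contains all the local information on $V$ that we need. It involves only smooth points of $C$.

\begin{lemma}\label{lemLoc}
Let $p\in C_i$ be a smooth point of $C$, let $s$ be a local equation of $C$ at $p$, and fix $\tilde p\in S$ over $p$. Near $\tilde p$ every $\omega\in V$ has the form $d(s^{a_i}g)$, with $g$ a holomorphic germ on $(\Ps^2,p)$.
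\end{lemma}
\begin{proof}
Let $m'$ be the denominator of $a_i$. The germ $(S,\tilde p)$ is obtained from $(\Ps^2,p)$ by adjoining $s^{1/m'}$. The stabilizer of $\tilde p$ acts on $\omega$, on $w$ and on $s^{a_i}$ through the same character. Hence it acts through this character on the primitive of $\omega$ that vanishes at $\tilde p$. Expand this primitive in powers of $s^{1/m'}$ and use $0<a_i<1$.
\end{proof}

\section{Threefolds induced from a surface}\label{secInd}
Let $D$ be an irreducible curve given by (\ref{eqnD}). Denote by $\MW(D)$ the group of equivariant maps $D\to E_0$. It is the Mordell-Weil group of an elliptic surface, which is rational if $k_0=1$ and a $K3$ surface if $k_0=2$.

The following lemma is a consequence of the local Torelli theorem of Deligne and Mostow \cite[Section 3]{DM}. We include the short proof. For explicit $K3$ surfaces with $j=0$ and high rank see \cite{CMT}.

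\begin{lemma}\label{lemSurf}
Fix $b_1,\dots,b_n$ and let the $t_i$ vary. The values taken by $\rank\MW(D)$ are the following.
\begin{itemize}
\item If $m\geq3$ and $k_0=1$, only $2(n-2)$.
\item If $m\geq3$ and $k_0=2$, all of $0,2,\dots,2(n-3)$.
\item If $m=2$, only $0$ for $k_0=1$, and $0$ and $\eps$ for $k_0=2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $m=2$ then $D$ is an arbitrary curve of genus $k_0-1$, and the rank is that of $\Hom(\Alb(D),E_0)$.

Let $m\geq3$. Let $H$ and $H'$ be the eigenspaces of $\gamma^*$ on $H^1(D,\C)$ for $\zeta$ and $\zeta^{-1}$. They have dimension $n-2$, are defined over $\Q(\zeta)$, and are dual under the cup product. The holomorphic forms in $H'$ are the $G(t)\,dt/v$ with $G$ a polynomial of degree at most $k_0-2$, and $H\cap H^{1,0}$ is their annihilator.

We have $E_0\cong\C/\Z[\zeta]$. A form in $H\cap H^{1,0}$ with periods in $\Z[\zeta]$ defines a map $D\to E_0$, which becomes equivariant after a translation. Hence $\MW(D)\otimes\Q$ is the space of $\Q(\zeta)$-rational vectors in $H\cap H^{1,0}$. This settles the case $k_0=1$.

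Let $k_0=2$ and $\eta=dt/v$. Write the class of $\eta$ in a $\Q(\zeta)$-rational basis of $H'$, and let $l$ be the dimension over $\Q(\zeta)$ of the span of its coordinates. Then $1\leq l\leq n-2$ and the rank is $2(n-2-l)$. Each value of $l$ is taken on a dense subset of $\Ps(H')$, since this subset is non-empty and stable under $\mathrm{GL}_{n-2}(\Q(\zeta))$. So it suffices to show that $(t_1,\dots,t_{n-3})\mapsto[\eta]\in\Ps(H')$ is a local isomorphism.

We have $\partial\eta/\partial t_i=b_i\eta/(t-t_i)$. Suppose that
\[ \Bigl(c_0+\sum_{i=1}^{n-3}\frac{c_i}{t-t_i}\Bigr)\eta=d(G/v),\qquad c_i\in\C,\quad G\in\C(t).\]
Comparing orders of poles, we find that $G$ is a polynomial of degree at most $2$ that vanishes at $t_{n-2},t_{n-1},t_n$. So $G=0$ and all $c_i$ vanish, as required.
\end{proof}

Next we compare $k$ and $k_0$, using Darboux's count of the multiple components in a pencil.

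\begin{lemma}\label{lemDar}
Suppose that $Y$ is not a cone and satisfies Lemma~\ref{lemInd}(3). Then $k\geq2k_0-1$. If equality holds, then $b_i\geq1/2$ for some $i$.
\end{lemma}
\begin{proof}
Write $t=P_1/P_0$ with coprime forms of degree $e$. The form $f$ is obtained from $\prod(P_1-t_iP_0)^{mb_i}$ by removing $m$-th powers. As $Y$ is not a cone, $t$ is not a function of a quotient of two linear forms. In particular $e\geq2$. Let $Z$ run over the components of $P_1-t_iP_0=0$, and let $\mu_Z$ be the multiplicity of $Z$. Then
\[ k=ek_0-\sum_i\sum_Z\lfloor b_i\mu_Z\rfloor\deg Z.\]

Put $\delta=\sum_i\sum_Z(\mu_Z-1)\deg Z$. The form $P_0\,dP_1-P_1\,dP_0$ vanishes to order at least $\mu_Z-1$ along $Z$. Dividing out these factors gives a nonzero section of $\Omega^1_{\Ps^2}(2e-\delta)$. The bundle $\Omega^1_{\Ps^2}(1)$ has no sections, and every section of $\Omega^1_{\Ps^2}(2)$ is $l_0\,dl_1-l_1\,dl_0$ for linear forms $l_0,l_1$. Since $t$ is not a function of $l_1/l_0$, we get $\delta\leq2e-3$.

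If $k_0=1$ the first claim is trivial. If $k_0\geq2$, then $\lfloor b_i\mu_Z\rfloor\leq\mu_Z-1$ gives
\[ k\geq ek_0-\delta\geq e(k_0-2)+3\geq2k_0-1.\]
Finally, suppose that all $b_i<1/2$. Then all $b_i\leq1/3$, so $\lfloor b_i\mu_Z\rfloor\leq(\mu_Z-1)/2$. Therefore $k\geq e(k_0-1)+3/2>2k_0-1$.
\end{proof}

\begin{proposition}\label{prpInd}
Fix $k\leq4$, $m$ and $E_0$. The ranks of the models of degree $k$ that are induced from a surface and are not cones are precisely the multiples of $\eps$ from $0$ up to the following value.
\[
\begin{array}{|c|c|c|c|c|}
\hline
m&k=1&k=2&k=3&k=4\\
\hline
6&4&8&14&18\\
3&0&2&4&6\\
4&2&4&8&10\\
2&0&0&\eps&\eps\\
\hline
\end{array}
\]
\end{proposition}
\begin{proof}
For the upper bound we may assume that $\MW(\pi)$ is infinite, so that Lemma~\ref{lemInd}(3) holds. Lemma~\ref{lemDar} gives $k_0\leq\lceil k/2\rceil\leq2$, and
\begin{equation}\label{eqnn}
 n\leq mk_0\ \mbox{ always},\qquad n\leq mk_0+1-\lceil m/2\rceil\ \mbox{ if } k=2k_0-1.
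\end{equation}
Substituting this in Lemma~\ref{lemSurf} gives the table.

For the existence put $k_0=\lceil k/2\rceil$. If $k_0=1$, take any $n\geq2$ allowed by (\ref{eqnn}). If $k_0=2$, take the largest such $n$. Put $b_2=\dots=b_n=1/m$ and $b_1=k_0-(n-1)/m$. By Lemma~\ref{lemSurf} each of the required ranks is the rank of $\MW(D)$ for a curve with such $b_i$.

If $k$ is even, move all branch points into $\C^*$ by a M\"obius transformation. If $k$ is odd, then $b_1\geq1/2$; move $t_1$ to $\infty$ and the other points into $\C^*$. Now substitute $t=x_1x_2$. We obtain the model with
\[ f=\prod_{i=1}^n(z_1z_2-t_iz_0^2)^{mb_i},\quad\mbox{resp.}\quad f=z_0^{m(2b_1-1)}\prod_{i=2}^n(z_1z_2-t_iz_0^2).\]
It has degree $k$, and it is not a cone since $C$ contains a smooth conic. As $K=\C(t)(x_1)$ is purely transcendental over $\C(t)$, we have $\MW(\pi)=\MW(D)$.
\end{proof}

\section{Linear relations between $1$-forms}\label{secRel}
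In this section $k$ is arbitrary and $Y$ is not a cone. Put
\[ W=\{(\omega_0,\omega_1,\omega_2)\in V^3\mid z_0\omega_0+z_1\omega_1+z_2\omega_2=0\}.\]

\begin{proposition}\label{prpW}
We have $\dim W\leq3$. If $\dim W\geq2$ then $N\geq4k+8$, and if $\dim W=3$ then $N\geq4k+10$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Potentials}
Let $(\omega_0,\omega_1,\omega_2)\in W$, and let $u_i$ be a local primitive of $\omega_i$. We call $\phi=\sum z_iu_i$ the \emph{potential} of the relation. It is a local section of $\cO(1)$, well defined up to adding a linear form. In affine coordinates $\phi=u_0+x_1u_1+x_2u_2$, and the relation says that
\[ \partial_1\phi=u_1,\qquad\partial_2\phi=u_2.\]
So $\phi$ determines the $\omega_i$, and we denote elements of $W$ by their potentials. All partial derivatives of $\phi$ of order at least $2$ lie in $wK$. We use the binary forms
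\[ D^l\phi=(X_1\partial_1+X_2\partial_2)^l\phi,\qquad l=2,3.\]
Linear dependence and factorization of such forms are understood over $K$, after dividing by $w$. With $X_i=dx_i$, the Hessian $D^2\phi$ does not depend on the affine chart. It is a twisted section of $S^2\Omega^1_{\Ps^2}\otimes\cO(1)$.

Let $p\in C_i$ be a smooth point of $C$, and put $a=a_i$. We call affine coordinates \emph{adapted to $p$} if $p$ is the origin and $x_2=0$ is the tangent line to $C$. Then $C$ has a local equation
\[ s=x_2-h(x_1),\qquad h(0)=h'(0)=0.\]
Choose the primitives $u_0,u_1,u_2$ as in Lemma~\ref{lemLoc}. Then $\phi=s^aG$ with $G$ holomorphic, and $s^{-a}\partial_2\phi=aG/s+\partial_2G$ is holomorphic as well. Hence $s$ divides $G$, that is,
\begin{equation}\label{eqnPot}
\phi=s^{1+a}g,\qquad g\mbox{ holomorphic at }p.
\end{equation}
The map $\phi\mapsto g$ is linear and injective on $W$.

\begin{lemma}\label{lemHess}
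Let $\phi\in W$ be nonzero.
\begin{enumerate}
\item We have $\det D^2\phi\neq0$, or equivalently $\omega_1\wedge\omega_2\neq0$.
\item The form $D^2\phi$ has no linear factor over $K$.
\item If $\phi'\in W$ and $D^2\phi'=\rho D^2\phi$ with $\rho\in K$, then $\rho\in\C$ and $\phi'=\rho\phi$ in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose not. Then the three forms $\omega_i$ are $K$-multiples of one of them, say of $\omega\neq0$. So $\lambda=(\omega_0:\omega_1:\omega_2)$ is a rational map from $\Ps^2$ to the dual plane. Since the $\omega_i$ are closed, $\lambda$ is constant on the leaves of the foliation defined by $\omega$. A general point $q$ lies on the line $\lambda(q)$, so this line is the leaf through $q$.

Two different such lines can meet only in one of the finitely many points where $\lambda$ is not defined. Hence infinitely many of them pass through one point, and the foliation is a pencil of lines. In suitable coordinates $\omega=Gw\,dx_1$ with $G\in K$. Now $d\omega=0$ gives $G^mf(1,x_1,x_2)\in\C(x_1)$. So $Y$ is a cone, a contradiction.

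(2) Suppose there is a linear factor. Then $w^{-2}\det D^2\phi$ is a square in $K$. Assume first that some $C_i$ is not a line. At a general point $p$ of $C_i$ we have $h''(0)\neq0$ and $\phi=s^bg$, with $b\in a+\Z$ and $g(p)\neq0$. On the line $x_1=0$ the leading terms of $\partial_2^2\phi$ and $\partial_1^2\phi$ are
\[ b(b-1)g(p)s^{b-2}\quad\mbox{and}\quad -b\,h''(0)g(p)s^{b-1},\]
and $\partial_1\partial_2\phi=O(s^{b-1})$. So $w^{-2}\det D^2\phi$ has the odd order $2(b-a)-3$ along $C_i$, a contradiction.

Hence all $C_i$ are lines, and $s=x_2$ in adapted coordinates. By (\ref{eqnPot}) the order of $\det D^2\phi$ along $C_i$ is at least $2a_i>0$. But by (1) this determinant is a nonzero twisted section of $\cO(-4)$. This contradicts (\ref{eqnDeg}).

(3) The forms of $\phi'$ are $\rho\omega_i$. They are closed, so $d\rho\wedge\omega_1=d\rho\wedge\omega_2=0$. By (1) we get $d\rho=0$.
\end{proof}

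\subsection{An estimate for Wronskians}
In coordinates adapted to $p$, let $\nu$ be the weighted order of a germ at $p$, for the weights
\[ \nu(x_1)=\tfrac12,\qquad \nu(x_2)=1.\]
Then $\nu(s)=1$, and we put $\nu(s^bg)=b+\nu(g)$ for $b\in\Q$. Since $\nu(h')\geq1/2$, the operator $\partial_1$ lowers $\nu$ by at most $1/2$ on such expressions. The operator $\partial_2$ lowers it by at most $1$.

Let $\phi_1,\dots,\phi_n\in W$ be linearly independent. We say that they have \emph{excess at least $\delta$} if, at every smooth point of $C$, their span has a basis $s^{1+a}g_1,\dots,s^{1+a}g_n$ with $\sum\nu(g_j)\geq\delta$. The only monomials of weight less than $1$ are $1$ and $x_1$. So we can always arrange that $\nu(g_2)\geq1/2$ and that $\nu(g_j)\geq1$ for $j\geq3$. In particular, two potentials have excess at least $1/2$, and three have excess at least $3/2$.

Write $S^l$ for the space of binary forms of degree $l$. For $n=n_2+n_3$, let $T_{n_2,n_3}$ be the component of
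\[ \bigwedge_{j=1}^n(D^2\phi_j+D^3\phi_j)\]
in $\Lambda^{n_2}S^2\otimes\Lambda^{n_3}S^3$. Up to constants, its coordinates are the determinants $\det(\partial^\alpha\phi_j)$ with $n_2$ rows of order $|\alpha|=2$ and $n_3$ rows of order $|\alpha|=3$.

\begin{lemma}\label{lemWr}
Suppose that $\phi_1,\dots,\phi_n$ have excess at least $\delta$, and that their Hessians span a space of dimension at most $n_2$ over $K$. Suppose that $I(T_{n_2,n_3})\neq0$ for some homogeneous $\mathrm{SL}_2$-invariant polynomial $I$ of degree $e>0$. Put $L=2n_2+3n_3$. Then
\[ nk+\Bigl(n+\delta-\frac{3L}4\Bigr)N\leq n-\frac{3L}2.\]
\end{lemma}
\begin{proof}
Write $T=T_{n_2,n_3}$ and $\Omega=\Omega^1_{\Ps^2}$. Consider the bundle of $3$-jets of sections of $\cO(1)$, modulo jets of linear forms. It has $S^3\Omega\otimes\cO(1)$ as a subbundle, with quotient $S^2\Omega\otimes\cO(1)$, and an affine chart splits this extension. By the assumption on the Hessians, the components of our wedge product with more than $n_2$ factors from $S^2$ vanish. Therefore $T$ does not depend on the splitting, and it is a twisted section of
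\[ \Lambda^{n_2}S^2\Omega\otimes\Lambda^{n_3}S^3\Omega\otimes\cO(n).\]
It follows that $I(T)$ is a twisted section of
\[ (\Lambda^2\Omega)^{\otimes eL/2}\otimes\cO(en)=\cO\bigl(e(n-3L/2)\bigr).\]

Take a general point $p\in C_i$, adapted coordinates, and a basis with $\sum\nu(g_j)\geq\delta$. The change of basis multiplies $T$ by a nonzero constant. Expand $I(T)$ as a polynomial in the derivatives of the $\phi_j$. Each monomial contains every $\phi_j$ exactly $e$ times. Since $I$ is invariant under the diagonal torus of $\mathrm{SL}_2$, it contains each of $\partial_1$ and $\partial_2$ exactly $eL/2$ times. Hence
\[ \nu(I(T))\geq e\Bigl(n(1+a_i)+\delta-\frac{3L}4\Bigr).\]
As $p$ is general, $I(T)$ is a power of $s$ times a unit, so the left hand side is the order of $I(T)$ along $C_i$. Now apply (\ref{eqnDeg}), and use $\sum a_id_i=k$ and $\sum d_i=N$.
\end{proof}

We obtain invariants as follows. The resultant of two binary forms $G,G'$ of degree $l$ is an invariant polynomial in $G\wedge G'\in\Lambda^2S^l$. If $I_1,I_2$ are invariants of the same degree of representations $U_1,U_2$, then the tensor product of their polarizations gives an invariant $I$ of $U_1\otimes U_2$ with $I(T_1\otimes T_2)=I_1(T_1)I_2(T_2)$. Equal degrees can be achieved by taking powers.

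\subsection{Two, three and four potentials}
The following three lemmas prove Proposition~\ref{prpW}.

\begin{lemma}\label{lemTwo}
Suppose $\dim W\geq2$. Then the Hessians of the elements of $W$ span a two-dimensional space $\Pi$ of quadratic forms over $K$, and these forms have no common root. Moreover $N\geq4k+8$.
\end{lemma}
\begin{proof}
Suppose that three potentials have independent Hessians. Then $T_{3,0}$ is a nonzero element of the trivial representation $\Lambda^3S^2$. Lemma~\ref{lemWr} with $(n,L,\delta)=(3,6,3/2)$ gives $3k\leq-6$, which is absurd.

By Lemma~\ref{lemHess}(3), any two independent $\phi_1,\phi_2\in W$ have independent Hessians. So $\dim\Pi=2$. If these Hessians had a common root, their greatest common divisor would be a linear form over $K$, contradicting Lemma~\ref{lemHess}(2). So the resultant does not vanish on $T_{2,0}$. Lemma~\ref{lemWr} with $(n,L,\delta)=(2,4,1/2)$ gives $2k-N/2\leq-4$.
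\end{proof}

Suppose that $\phi_1,\phi_2,\phi_3\in W$ are independent. There are unique $\rho_j\in K$ with
\begin{equation}\label{eqnRho}
\sum\rho_jD^2\phi_j=0,\qquad\rho_3=1.
\end{equation}
Put $\Theta=\sum\rho_jD^3\phi_j$ and $\Theta_i=\frac13\partial\Theta/\partial X_i$. Differentiating (\ref{eqnRho}) gives
\begin{equation}\label{eqnTheta}
\Theta_i=\sum_j\rho_j\,\partial_iD^2\phi_j=-(\partial_i\rho_1)D^2\phi_1-(\partial_i\rho_2)D^2\phi_2\in\Pi.
\end{equation}

\begin{lemma}\label{lemThree}
Suppose $\dim W\geq3$. Then $\Theta_1,\Theta_2$ form a basis of $\Pi$, and $N\geq4k+10$.
\end{lemma}
\begin{proof}
Suppose that $\Theta_1$ and $\Theta_2$ are dependent. By (\ref{eqnTheta}) we have $d\rho_1\wedge d\rho_2=0$. The functions $\rho_1,\rho_2$ are not both constant, because the $\phi_j$ are independent over $\C$. So a blow-up of $S$ has a fibration over a curve such that $\rho_1$ and $\rho_2$ are constant on the fibers.

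Let $Z$ be a general fiber, and let $c_j$ be the value of $\rho_j$ on $Z$. By (\ref{eqnRho}), the forms $\omega_1,\omega_2$ of the nonzero element $c_1\phi_1+c_2\phi_2+\phi_3\in W$ vanish along $Z$. Their periods vanish on $Z$, and therefore on all nearby fibers. Being holomorphic, they restrict to zero on these fibers. Hence $\omega_1\wedge\omega_2=0$, contradicting Lemma~\ref{lemHess}(1).

So $\Theta_1,\Theta_2$ span $\Pi$ and have no common root. This means that the cubic $\Theta$ has nonzero discriminant. We have $T_{2,1}=(D^2\phi_1\wedge D^2\phi_2)\otimes\Theta$, so the resultant and the discriminant give an invariant that does not vanish on $T_{2,1}$. Lemma~\ref{lemWr} with $(n,L,\delta)=(3,7,3/2)$ gives $3k-3N/4\leq-15/2$.
\end{proof}

\begin{lemma}\label{lemFour}
We have $\dim W\leq3$.
\end{lemma}
\begin{proof}
Suppose that $\phi_1,\dots,\phi_4\in W$ are independent. The relations between their Hessians have a basis $\rho=(\rho_1,\rho_2,1,0)$, $\rho'=(\rho_1',\rho_2',0,1)$. Let $\Theta$ and $\Theta'$ be the corresponding cubics.

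We claim that $\Theta$ and $\Theta'$ are independent. If not, write $\Theta'=c\Theta$ with $c\in K$, and put $\xi=\rho'-c\rho$. Then
\[ \sum\xi_jD^2\phi_j=0,\qquad\sum\xi_j\,\partial_1D^2\phi_j=0,\qquad\sum\xi_j\,\partial_2D^2\phi_j=0.\]
Differentiating the first identity shows that $\partial_i\xi$ is a relation between the Hessians. Its last two entries show that $\partial_i\xi=-(\partial_ic)\rho$. Apply $\partial_2$ to the second identity and $\partial_1$ to the third, and subtract. This gives $(\partial_2c)\Theta_1=(\partial_1c)\Theta_2$. By Lemma~\ref{lemThree} the function $c$ is constant. Then $\xi$ is constant too, contradicting the independence of the $\phi_j$.

Over $\overline K$ the base point free pencil $\Pi$ is spanned by the squares of two independent linear forms $\alpha,\beta$. The cubics with both partial derivatives in $\Pi$ are spanned by $\alpha^3$ and $\beta^3$. So $\Theta$ and $\Theta'$ have no common root. Hence the two resultants give an invariant that does not vanish on
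\[ T_{2,2}=(D^2\phi_1\wedge D^2\phi_2)\otimes(\Theta\wedge\Theta').\]

Next we show that the excess is at least $3$. Let $p$ be a smooth point of $C$, and put $b=1+a$. It suffices to find a nonzero $s^bg$ in the span of the $\phi_j$ with $\nu(g)\geq3/2$. If there is none, then the germs $g$ map isomorphically onto the span of $1,x_1,x_1^2,x_2$, modulo terms of weight at least $3/2$. So there are three potentials for which $g$ has initial form $1$, $x_1$ and $x_1^2$ respectively. Let $s_0=x_2-h''(0)x_1^2/2$ be the initial form of $s$. Apply $\partial_2^2$, $\partial_1\partial_2$, $\partial_1^2$ to $s_0^b$, $x_1s_0^b$, $x_1^2s_0^b$. On $x_1=0$ the resulting matrix is triangular, with diagonal entries
\[ b(b-1)x_2^{b-2},\qquad bx_2^{b-1},\qquad 2x_2^b.\]
So the determinant $T_{3,0}$ of these three potentials has a nonzero initial form. This contradicts $\dim\Pi=2$.

Lemma~\ref{lemWr} with $(n,L,\delta)=(4,10,3)$ now gives $4k-N/2\leq-11$. This is impossible, since $N\leq6k$.
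\end{proof}

\section{Bounding the Mordell-Weil rank}\label{secRank}

\begin{proposition}\label{prpV}
Suppose that $\omega\wedge\omega'\neq0$ for some $\omega,\omega'\in V$. Then $N\geq2k+3$ and
\[ 2\dim V\leq N-2k+1+\dim W.\]
\end{proposition}
\begin{proof}
The elements of $w^{-1}V$ are rational sections of $\Omega^1_{\Ps^2}(-k)$. Let $\cF$ be the $\cO_{\Ps^2}$-module that they generate. It is torsion free of rank $2$. Put $r=\dim V$, and define $\cK$ by
\[ 0\to\cK\to V\otimes\cO\to\cF\to0.\]
Then $\cK$ is reflexive, hence locally free. It has rank $r-2$, and $H^0(\cK(1))=W$.

If we multiply a global section of $\cF$ by $w$, we obtain a $1$-form on $S$ that is, locally over $\Ps^2$, a combination of elements of $V$ with regular coefficients. This form is holomorphic and is a $\zeta$-eigenvector, so it lies in $V$. Hence $V\to H^0(\cF)$ is bijective, and
\begin{equation}\label{eqnVan}
H^0(\cK)=H^1(\cK)=0.
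\end{equation}

By Lemma~\ref{lemLoc}, the wedge product of two elements of $V$ has order at least $2a_i-1$ along $C_i$. After division by $w^2$ it has at most simple poles along $C$, so it is a section of $\cO(N-2k-3)$. We obtain a nonzero map $\Lambda^2\cF\to\cO(N-2k-3)$. Therefore $c_1(\cF)\leq N-2k-3$.

Let $\ell$ be a general line. Then $\cK|_\ell$ is a subbundle of $V\otimes\cO_\ell$. Write
\[ \cK|_\ell=\bigoplus_{j=1}^{r-2}\cO_\ell(-e_j),\qquad\sum e_j=c_1(\cF).\]
A section of $\cK|_\ell$ is an element of $V$ that vanishes along the preimage $S_\ell\subset S$ of $\ell$. The curve $S_\ell$ is smooth, nef and big, so $H^1(S,\cO_S(-S_\ell))=0$. Hence restriction to $S_\ell$ is injective on $H^1(S,\cO_S)$, and by conjugation on $H^0(S,\Omega^1_S)$. It follows that all $e_j\geq1$. In particular $N-2k-3\geq0$.

By (\ref{eqnVan}) the restriction $H^0(\cK(1))\to H^0(\cK(1)|_\ell)$ is bijective. So exactly $\dim W$ of the $e_j$ are equal to $1$, and
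\[ 2(r-2)-\dim W\leq\sum e_j\leq N-2k-3.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBound}]
By Lemma~\ref{lemInd} we may apply Proposition~\ref{prpV}. Together with Lemma~\ref{lemTor} it gives $N\geq2k+3$ and
\[ \rank\MW(\pi)\leq N-2k+1+\dim W.\]
A cone is induced from a surface, so $Y$ is not a cone, and Proposition~\ref{prpW} bounds $\dim W$. The last statement follows from $N\leq mk$.
\end{proof}

\begin{corollary}\label{corNonInd}
Suppose that $\MW(\pi)$ is infinite and $Y$ is not induced from a surface. Then $m\neq2$. Moreover,
\begin{itemize}
\item if $m=3$, then $k\geq3$ and $\rank\MW(\pi)\leq k+2$;
\item if $m=4$, then $k\geq2$ and $\rank\MW(\pi)\leq2k+2$;
\item if $m=6$ and $k\leq4$, then $\rank\MW(\pi)\leq4k+2$.
\end{itemize}
\end{corollary}
\begin{proof}
We have $2k+3\leq N\leq mk$. If $m\leq4$, then $N<4k+8$ and the first bound of Theorem~\ref{thmBound} applies. If $m=6$ and $k\leq4$, then $N<4k+10$. So the rank is at most $4k+3$, and it is even.
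\end{proof}

The statement $m\neq2$ also follows from the classical theorem of de Franchis on irregular double planes.

\section{Examples with $j(\pi)=0$ and $j(\pi)=1728$}\label{secEx}
In the examples below $f(1,x_1,x_2)$ is a polynomial in $x_1^e$ and $x_2^e$, with $e=3$ if $j(\pi)=0$ and $e=4$ if $j(\pi)=1728$. The group $\mu_e^2$ rescales $x_1$ and $x_2$, and acts $\Q(\zeta)$-linearly on $\MW(\pi)\otimes\Q$. Non-torsion sections that are eigenvectors for distinct characters are independent over $\Q(\zeta)$.

We start with two known curves.

\begin{example}\label{exaSix}
Consider the symmetric form
\[ f_e=(z_0^e-z_1^e-z_2^e)^2-4z_1^ez_2^e.\]
The curve $f_3=0$ is a sextic with nine cusps; compare \cite[Theorem 9.2]{Klo}. The threefold $y^2=x^3+f_3$ has $k=1$ and $m=6$, and it has the section
\[ \bigl(\sqrt[3]4\,z_1z_2,\ z_0^3-z_1^3-z_2^3\bigr).\]
The curve $f_4=0$ is the configuration of four conics $z_0^2\pm z_1^2\pm z_2^2=0$, with twelve tacnodes, which appears in \cite{Nar}. The threefold $y^2=x^3+f_4x$ has $k=2$ and $m=4$, and it has the section
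\[ \bigl(2z_1^2z_2^2,\ \sqrt2\,z_1z_2(z_0^4-z_1^4-z_2^4)\bigr).\]
In both cases, permuting the $z_i$ cyclically gives three sections. They are not torsion, by Lemma~\ref{lemTor}. The monomials $x_1x_2$, $x_1$, $x_2$ have distinct characters, so these sections are eigenvectors for three distinct characters of $\mu_e^2$. Hence both threefolds have rank at least $6$. Neither is a cone.
\end{example}

The other examples use covariants of a binary cubic $G(X_1,X_2)$ over $K$, with discriminant $\Delta\neq0$. The Hessian $H$ and the cubic covariant $J$ of $G$, suitably normalized, satisfy Cayley's identity $J^2=4H^3-27\Delta G^2$. So if $v\in K^2$ and $G(v)=h^3$ with $h\in K^*$, then
\begin{equation}\label{eqnCay}
\sigma_v=\Bigl(\frac{H(v)}{h^2},\ \frac{J(v)}{2h^3}\Bigr)\quad\mbox{lies on}\quad y^2=x^3-\frac{27}4\Delta.
\end{equation}
This curve is isomorphic over $K$ to $y^2=x^3+\Delta$. Suppose that $G$ and $v$ are $\mu_3^2$-invariant and that $h$ is a monomial. Then $\sigma_v$ is an eigenvector, and monomials with different characters give sections with different characters. The trivial character corresponds to the trivial character.

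The curve in the next proposition is the preimage of a three-cuspidal quartic under a Kummer cover of exponent $3$. Cogolludo-Agust\'in and Libgober \cite{CogLib} obtained rank $8$ from such a cover. We put the three branch lines in a more special position.

\begin{proposition}\label{prpTen}
Define cubic forms $a,b,c$ by
\[ a=z_0^3,\qquad 2a+b+c=z_1^3,\qquad c-b=z_2^3,\]
and let
\[ f=b^2c^2-4a(b^3+c^3)+18a^2bc-27a^4.\]
Then $y^2=x^3+f$ is a model of degree $2$ with $m=6$. It is not a cone, and its rank is at least $10$.
\end{proposition}
\begin{proof}
The form $f$ is the discriminant of
\[ G=aX_1^3+bX_1^2X_2+cX_1X_2^2+aX_2^3.\]
As a form in $a,b,c$ it defines an irreducible quartic, the deltoid. Its pull-back under $(z_0:z_1:z_2)\mapsto(z_0^3:z_1^3:z_2^3)$ is therefore reduced. The pull-back contains no line, since the image of a line has degree at most $3$. So $k=2$, $m=6$, and $Y$ is not a cone.

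We have
\[ G(1,0)=G(0,1)=z_0^3,\qquad G(1,1)=z_1^3,\qquad G(1,-1)=z_2^3,\]
\[ G(a+c,-a-b)=a(2a+b+c)^2(c-b)=(z_0z_1^2z_2)^3.\]
Put $z_0=1$. Then (\ref{eqnCay}) gives five nonzero sections, with $h=1,1,x_1,x_2,x_1^2x_2$. They have infinite order by Lemma~\ref{lemTor}. The last three belong to distinct non-trivial characters. It remains to show that the first two are independent over $\Q(\zeta)$.

If they were dependent, then the coordinates of the corresponding maps $S\to E_0$ would be algebraically dependent. We have $H(1,0)=b^2-3c$ and $H(0,1)=c^2-3b$. So, up to constants, the first coordinates of these two maps are
\[ (b^2-3c)f^{-1/3}\quad\mbox{and}\quad(c^2-3b)f^{-1/3}.\]
At $b=c=0$ we have $f\neq0$, and these two functions of $(b,c)$ are local coordinates there. So they are algebraically independent.
\end{proof}

The last example is not needed for Theorem~\ref{thmMain}.

\begin{proposition}\label{prpTwelve}
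There is a model of degree $3$ with $j(\pi)=0$ and rank at least $12$ that is not induced from a surface.
\end{proposition}
\begin{proof}
Restrict the smooth cubic $X_0^2X_1+X_1^2X_2+X_2^2X_0$ to the line $X_0+q_1X_1+q_2X_2=0$. This gives a binary cubic $G$ over $\C(q_1,q_2)$ with
\[ G(1,0)=q_1^2,\qquad G(0,1)=-q_2,\qquad G(q_2,-q_1)=-q_1q_2^2.\]
Its discriminant $\Delta$ is an equation of the dual curve, a sextic whose singularities are nine cusps. For such a sextic, $y^2=x^3+\Delta$ has rank $6$ over $\C(q_1,q_2)$ by \cite[Theorem 9.2]{Klo}. By Proposition~\ref{prpInd} this threefold is not induced from a surface. So it has two sections with $\omega_\sigma\wedge\omega_\tau\neq0$.

Now substitute $q_i=x_i^3$. We obtain a reduced curve of degree $18$, hence a model of degree $3$. By Lemma~\ref{lemInd} it is not induced from a surface. The $\mu_3^2$-invariant sections have rank $6$. Formula (\ref{eqnCay}), with $h=x_1^2,-x_2,-x_1x_2^2$, gives non-torsion sections for three distinct non-trivial characters.
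\end{proof}

\section{Possible Mordell-Weil groups}\label{secPos}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Lemma~\ref{lemTor} the rows of the table correspond to $m=6,3,4,2$, and the rank is a multiple of $\eps$. Suppose that the rank is positive. If $Y$ is induced from a surface, the upper bound follows from Proposition~\ref{prpInd}. Otherwise it follows from Corollary~\ref{corNonInd}; for $m=k=3$ we also use that the rank is even.

Proposition~\ref{prpInd} provides all groups in the statement, with three exceptions. These are $\Z^6$ for $k=1$, and $\Z/2\Z\times\Z^6$ and $\Z^{10}$ for $k=2$. By the upper bound just proved, they are the Mordell-Weil groups of the threefolds in Example~\ref{exaSix} and Proposition~\ref{prpTen}.
\end{proof}

\begin{remark}
By Proposition~\ref{prpInd}, none of these three threefolds is induced from a surface. They have $(k,N)=(1,6)$, $(2,8)$ and $(2,12)$, and each attains the bound $N-2k+2$ of Theorem~\ref{thmBound}. For $k=3$, Proposition~\ref{prpTwelve} and Corollary~\ref{corNonInd} show that the largest rank of a threefold not induced from a surface is $12$ or $14$.
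\end{remark}

\end{document}
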